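# A short proof of well-posedness for quasi-stationary mean field games of controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and uniqueness theorems of Camilli and Marchi for quasi-stationary mean field games of controls. The only unknown is the curve of joint laws of state and control. One inequality for this curve gives existence, time regularity and uniqueness, for the discounted and ergodic systems at once. The estimates on the Bellman equation come from a two-point maximum principle. We quote only Schauder's fixed point theorem and textbook linear theory. The proof works under a weaker smallness condition, whose threshold is sharp.

## 1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $Q=\mathbb T^d\times(0,T)$, and let $A$ be a compact subset of a Euclidean space. We give $\mathbb T^d\times A$ the distance $|x-x'|+|a-a'|$. The theorems and their proofs are unchanged for the Euclidean distance.

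Let $\mathcal P$ be the compact space of probability measures on $\mathbb T^d\times A$. For probability measures on $\mathbb T^d\times A$ or on $\mathbb T^d$, put
$$\mathbf d(\nu,\nu')=\sup\Big\{\int\varphi\,d(\nu-\nu'):\ \varphi\text{ is 1-Lipschitz}\Big\}.$$
Let $\mathcal H^1_s$ be the space of $m\in L^s(0,T;W^{1,s})$ with $\partial_tm\in L^s(0,T;W^{-1,s})$. Recall that $\mathcal H^1_2\subset C([0,T];L^2)$.

For $\nu\in\mathcal P$ the Hamiltonian is
$$H(x,p;\nu)=\max_{a\in A}\{-p\cdot b(x,a;\nu)-\ell(x,a;\nu)\}.$$
We make four assumptions.

**(A1)** The functions $b$ and $\ell$ are continuous, bounded by $K>0$, and uniformly Lipschitz in $x$.

Set $R=e^{K\sqrt d/2}$, $\Gamma=R/K$ and $B_R=\{|p|\le R\}$.

**(A2)** The maximum is attained at a unique point $\alpha^*(x,p;\nu)$, and
$$|\alpha^*(x,p;\nu)-\alpha^*(x',p';\nu')|\le\lambda_0\,\mathbf d(\nu,\nu')+\lambda_1\big(|x-x'|+|p-p'|\big).$$

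**(A3)** On $\mathbb T^d\times B_R$ we have $|H(\cdot,\cdot;\nu)-H(\cdot,\cdot;\nu')|\le L_H\,\mathbf d(\nu,\nu')$.

**(A4)** On $\mathbb T^d\times B_R$, the same difference has Lipschitz constant at most $L_H'\,\mathbf d(\nu,\nu')$. On this set $H_p(\cdot,\cdot;\nu)$ is $\theta$-Hölder uniformly in $\nu$, for some $\theta\in(0,1)$.

By (A1), $|H|\le K|p|+K$, and $H$ is Lipschitz on $\mathbb T^d\times B_R$ uniformly in $\nu$. By (A2) and the envelope theorem, $H_p=-b(x,\alpha^*;\nu)$, so $|H_p|\le K$.

Fix $\rho\ge0$ and a probability density $m_0\in H^1(\mathbb T^d)$. The system is
$$
\begin{cases}
-\Delta w+H(x,Dw;\mu(t))+\rho w+c(t)=0,\qquad w(0,t)=0,\\
\partial_tm-\Delta m-\operatorname{div}\big(m\,H_p(x,Dw;\mu(t))\big)=0,\qquad m(0)=m_0,\\
\mu(t)=\big(\mathrm{Id},\alpha^*(\cdot,Dw(t);\mu(t))\big)_\#\,m(t).
\end{cases}\tag{S}
$$
A *solution* has $\mu\in\mathcal C:=C([0,T];\mathcal P)$, $m\in\mathcal H^1_2$, and $(w(t),c(t))\in C^2(\mathbb T^d)\times\mathbb R$ for each $t$. The second equation holds weakly, and the other two hold for every $t$.

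For $\rho=0$, (S) is the ergodic system, with ergodic constant $c$. For $\rho>0$, it is the discounted system, whose first equation is $-\Delta u+H+\rho u=0$. The correspondence is
$$u=w+c/\rho,\qquad w=u-u(0,t),\qquad c=\rho u(0,t).$$

We prove in Lemma 3 that for each $\nu$ the frozen equation
$$-\Delta w+H(x,Dw;\nu)+\rho w+c=0,\qquad w(0)=0,\tag{1}$$
has a unique solution $(w_\nu,c_\nu)$. We also prove that
$$\|Dw_\nu-Dw_{\nu'}\|_\infty\le\kappa\,\mathbf d(\nu,\nu')\qquad\text{for all }\nu,\nu'\tag{2}$$
holds with $\kappa=\Gamma L_H$, for every $\rho\ge0$.

**Theorem 1.** *Assume (A1)–(A4). Let $\kappa$ be $\Gamma L_H$ or any other constant for which (2) holds, and suppose that*
$$q:=\lambda_0+\lambda_1\kappa<1 .$$

*(a) System (S) has a solution. For all $t,t'\in[0,T]$ it satisfies*
$$\mathbf d(m(t),m(t'))+\mathbf d(\mu(t),\mu(t'))+|c(t)-c(t')|+\|w(t)-w(t')\|_{C^2}\le C|t-t'|^{1/2},$$
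$$\|\rho w(t)+c(t)\|_\infty+\|w(t)\|_{C^2}+\|m\|_{\mathcal H^1_2}\le C .$$
*If $m_0\in W^{1,s}$ with $2<s<\infty$, then also $\|m\|_{\mathcal H^1_s}\le C_s\|m_0\|_{W^{1,s}}$.*

*(b) If $b$ is uniformly Lipschitz in $a$, the solution is unique.*

Throughout, constants depend only on $d$, $T$, $\|m_0\|_{H^1}$, $\kappa$, the constants in the assumptions, and any exponent shown as a subscript. They do not otherwise depend on $\rho$.

## 2. Previous results and what is new

Mouzouni [9] introduced quasi-stationary mean field games and proved well-posedness for interaction through the state distribution. For interaction through controls, the best result I know is that of Camilli and Marchi [2]. Their Theorems 3.3 and 3.5 are part (a) for $\rho>0$ and $\rho=0$, and their Theorems 3.4 and 3.6 are part (b). They assume hypotheses (H1)–(H4) together with
$$\frac{\lambda_1\,c_1c_{\mathcal H}\,(C_0+1)L_\mu}{1-\lambda_0}<1.\tag{3}$$
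I know of no other proof of these theorems. The later paper [3] treats networks without interaction through controls. The recent paper [7] treats the third equation of (S) alone, with the momentum prescribed.

**Theorem 1 contains these four theorems.** Hypotheses (H1)–(H4) of [2] include or immediately imply (A1)–(A4). The Hölder bound in (H1) is understood to be uniform in $\nu$, as it is used there. It remains to compare the constants.

In (3), $(C_0+1)L_\mu$ is the Lipschitz constant that [2] uses for $\nu\mapsto w_\nu\in C^2$, for all $\rho\ge0$; see step (ii) of the proof of their Theorem 3.3. It is therefore an admissible $\kappa$. The constants $c_1$ and $c_{\mathcal H}$ are defined by $\|m\|_{\mathcal H^1_2}\le c_1$ and $\|m(t)\|_{L^2}\le c_{\mathcal H}\|m\|_{\mathcal H^1_2}$. Hence
$$c_1c_{\mathcal H}\ge\|m_0\|_{L^2}\ge\|m_0\|_{L^1}=1,$$
and (3) implies $q<1$.

**The simplification.** The starting point is that the optimal feedback, viewed as a function of $\nu$ alone, is $q$-Lipschitz. The two proofs compare as follows.

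| Step | In [2] | Here |
|---|---|---|
| Third equation of (S) | Inner Banach fixed point, with two stability estimates | Never solved separately |
| Existence | Schauder's theorem for pairs $(u,m)$ under four groups of constraints | Schauder's theorem for $\mu$ under one constraint |
| Invariance, continuity, uniqueness | Three separate arguments | Three cases of inequality (8) |
| Bellman estimates | Imported from the literature, notably a compactness argument for fully nonlinear operators [8] | Proved from one explicit maximum principle |
| Ergodic system | Vanishing discount limit | The case $\rho=0$ |

The proof also gives slightly more. The condition $q<1$ involves neither $T$ nor $m_0$, and it cannot be relaxed to $q\le1$. The other two theorems of [2], on games with memory, follow without their compactness hypothesis (H5). See Section 7.

**Credit.** The map $\Psi$ below appears in [2, Section 4], where it is used under (H5). The new point is that it preserves a Hölder ball whenever $q<1$. Assumption (A2) is modelled in [2] on a condition of Kobeissi [5]. The two-point method of Lemma 2 is classical; see Ishii–Lions [4] and Porretta–Priola [10]. Uniqueness by an $L^2$ estimate and Gronwall's lemma follows [9], and the time estimate in Lemma 4 is obtained as in [3].

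## 3. Standard tools

We use Schauder's theorem [11, Corollary 11.2]: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its range is relatively compact. We also use three linear facts.

**(L1)** Let $\rho\ge0$ and $0<\gamma<1$. For $f\in C(\mathbb T^d)$, the problem $-\Delta w+\rho w+c=f$, $w(0)=0$, has a unique weak solution $(w,c)$. With constants independent of $\rho$,
$$\|w\|_{C^{1,\gamma}}\le C_\gamma\|f\|_\infty,\qquad\|w\|_{C^{2,\gamma}}\le C_\gamma\|f\|_{C^\gamma}.$$

For $\rho=0$ these are the classical estimates for Poisson's equation [11, Chapters 4 and 8]. For $\rho>0$, let $u=(\rho-\Delta)^{-1}f$. Then $\rho u=\int_0^\infty\rho e^{-\rho t}e^{t\Delta}f\,dt$ is an average of translates of $f$. So $-\Delta u=f-\rho u$ has at most twice the norm of $f$, both in $L^\infty$ and in $C^\gamma$. Now apply the case $\rho=0$ to $w=u-u(0)$.

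**(L2)** For $g\in L^\infty(Q;\mathbb R^d)$, the problem
$$\partial_tm-\Delta m+\operatorname{div}(gm)=0,\qquad m(0)=m_0,\tag{4}$$
has a unique weak solution in $\mathcal H^1_2$. This is J.-L. Lions' theorem [1, Theorem 10.9].

**(L3)** Let $2\le s<\infty$. If $m\in\mathcal H^1_2$ solves $\partial_tm-\Delta m=\operatorname{div}G$ with $m(0)=m_0$, then
$$\|m\|_{\mathcal H^1_s}\le C_s\big(\|G\|_{L^s(Q)}+\|m_0\|_{W^{1,s}}\big).$$

This is the $W^{2,1}_s$ estimate for the heat equation [6, Chapter IV, §9]. Indeed, $m=e^{t\Delta}m_0+\operatorname{div}V$, where $\partial_tV-\Delta V=G$ and $V(0)=0$.

## 4. The frozen Bellman equation

**Lemma 2.** *Let $w\in C^2(\mathbb T^d)$, $c\in\mathbb R$ and constants $\rho,F\ge0$ satisfy*
$$|-\Delta w+\rho w+c|\le K|Dw|+F .$$
*Then $\|\rho w+c\|_\infty\le F$ and $\|Dw\|_\infty\le\Gamma F$.*

*Proof.* The first bound follows by evaluating the hypothesis at a maximum and at a minimum of $w$.

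For the second, take $N>\Gamma F$ and put $\phi(r)=N(1-e^{-Kr})/K$. Then $\phi'=Ne^{-Kr}$, $\phi''=-K\phi'$ and $\phi(r)\le Nr$. It suffices to show that
$$\Phi(x,y):=w(x)-w(y)-\phi(|x-y|)\le0\quad\text{on }\mathbb R^d\times\mathbb R^d.$$

Suppose not. Since $w$ is periodic and $\phi$ is increasing, $\Phi$ has a positive maximum at a pair $(x,y)$ with $0<r:=|x-y|\le\sqrt d/2$. Put $n=(x-y)/r$. Then $w(x)>w(y)$ and $Dw(x)=Dw(y)=\phi'(r)n$.

The second derivatives of $\Phi$ in the directions $(n,-n)$ and $(\xi,\xi)$, for $\xi\perp n$, are nonpositive. Thus
$$w_{nn}(x)-w_{nn}(y)\le4\phi''(r),\qquad w_{\xi\xi}(x)-w_{\xi\xi}(y)\le0 .$$
Sum over an orthonormal basis, and then use the hypothesis at $x$ and $y$:
$$4K\phi'(r)\le-\Delta w(x)+\Delta w(y)+\rho\big(w(x)-w(y)\big)\le2K\phi'(r)+2F.$$
Hence $F\ge K\phi'(r)\ge KN/R=N/\Gamma$, a contradiction. ∎

**Lemma 3.** *Assume (A1)–(A3). For every $\rho\ge0$ and every $\nu$, equation (1) has a unique solution $(w_\nu,c_\nu)\in C^2\times\mathbb R$. With $\delta=\mathbf d(\nu,\nu')$, the following hold.*

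*(i) $\|\rho w_\nu+c_\nu\|_\infty\le K$, $\|Dw_\nu\|_\infty\le R$, and $\|w_\nu\|_{C^{2,\gamma}}\le C_\gamma$ for $0<\gamma<1$.*

*(ii) $|c_\nu-c_{\nu'}|\le L_H\delta$ and $\|Dw_\nu-Dw_{\nu'}\|_\infty\le\Gamma L_H\delta$.*

*(iii) If (A4) also holds, then $\|w_\nu-w_{\nu'}\|_{C^2}\le C\delta$.*

*Proof.* **Existence and (i).** Let $\pi$ be the projection of $\mathbb R^d$ onto $B_R$. For $v\in C(\mathbb T^d;B_R)$, let $(w,c)$ be given by (L1) with $f=-H(\cdot,v;\nu)$. The map $v\mapsto\pi(Dw)$ is continuous, and its range is bounded in $C^\gamma$. By Schauder's theorem it has a fixed point $v$.

Since $\|v\|_{C^\gamma}\le C_\gamma$, (L1) gives $\|w\|_{C^{2,\gamma}}\le C_\gamma$. Also $|f|\le K|v|+K\le K|Dw|+K$. Lemma 2 then gives $|\rho w+c|\le K$ and $|Dw|\le\Gamma K=R$. Hence $v=Dw$, and $(w,c)$ solves (1).

**Uniqueness and (ii).** Let $(w,c)$ and $(w',c')$ be any solutions for $\nu$ and $\nu'$. By Lemma 2 both gradients take values in $B_R$. The difference $z=w-w'$ satisfies $z(0)=0$ and
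$$-\Delta z+\rho z+(c-c')=-B\cdot Dz-h,\tag{5}$$
where
$$B=\int_0^1H_p(x,Dw'+\tau Dz;\nu)\,d\tau,\qquad h=H(x,Dw';\nu)-H(x,Dw';\nu').$$
Here $|B|\le K$ and $|h|\le L_H\delta$. Lemma 2 with $F=L_H\delta$ gives (ii). Taking $\nu=\nu'$ gives uniqueness.

**(iii).** By (ii), the right side of (5) is bounded by $C\delta$. So $\|z\|_{C^{1,\theta}}\le C\delta$ by (L1). By (A4) and (i), $\|B\|_{C^\theta}\le C$ and $\|h\|_{C^\theta}\le C\delta$. The right side of (5) therefore has $C^\theta$ norm at most $C\delta$, and (L1) gives $\|z\|_{C^{2,\theta}}\le C\delta$. ∎

## 5. The Fokker–Planck equation

**Lemma 4.** *Let $m$ and $m'$ solve (4) with continuous drifts $g$ and $g'$ bounded by $K$. Then each $m(t)$ is a probability density, and $\|m\|_{\mathcal H^1_s}\le C_s\|m_0\|_{W^{1,s}}$ for $2\le s<\infty$. Moreover,*
$$\mathbf d(m(t),m'(t'))\le C|t-t'|^{1/2}+C\Big(\int_0^t\|g(\tau)-g'(\tau)\|_\infty^2\,d\tau\Big)^{1/2}.\tag{6}$$

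*Proof.* Testing (4) with $1$ shows that mass is conserved. Let $\beta$ be convex, with $\beta'$ Lipschitz and piecewise $C^1$. Testing with $\beta'(m)$ gives
$$\frac d{dt}\int\beta(m)=\int\beta''(m)\big(mg\cdot Dm-|Dm|^2\big)\le\frac{K^2}4\int m^2\beta''(m).$$
So Gronwall's lemma applies whenever $y^2\beta''(y)\le C\beta(y)$.

The choice $\beta(y)=\min(y,0)^2$ gives $m\ge0$. The choice $\beta(y)=\int_0^y\min(r_+,N)^{s-1}dr$ satisfies $y^2\beta''\le s(s-1)\beta$. Letting $N\to\infty$, it gives $\|m(t)\|_{L^s}\le C_s\|m_0\|_{L^s}$. Now (L3) with $G=-gm$ gives the $\mathcal H^1_s$ bound.

For a 1-Lipschitz $\varphi$, the Cauchy–Schwarz inequality and the $\mathcal H^1_2$ bound give
$$\int\varphi\,\big(m'(t)-m'(t')\big)=\int_{t'}^t\!\!\int D\varphi\cdot(g'm'-Dm')\le C|t-t'|^{1/2}.$$

Finally, test the equation for $n=m-m'$ with $n$:
$$\frac d{dt}\|n\|_{L^2}^2=2\int\big(gn+(g-g')m'-Dn\big)\cdot Dn\le K^2\|n\|_{L^2}^2+C\|g(t)-g'(t)\|_\infty^2 .$$
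We have $n(0)=0$ and $\mathbf d(m(t),m'(t))\le C\|n(t)\|_{L^2}$. Gronwall's lemma and the triangle inequality give (6). ∎

## 6. Proof of Theorem 1

Define the optimal feedback and its drift by
$$a_\nu(x)=\alpha^*(x,Dw_\nu(x);\nu),\qquad g_\nu(x)=b(x,a_\nu(x);\nu)=-H_p(x,Dw_\nu(x);\nu).$$
By (A2), Lemma 3(i) and (2),
$$\operatorname{Lip}(a_\nu)\le C,\qquad\|a_\nu-a_{\nu'}\|_\infty\le q\,\mathbf d(\nu,\nu').\tag{7}$$
In particular $g_\nu(x)$ is jointly continuous in $(x,\nu)$. It is bounded by $K$.

For $\mu\in\mathcal C$, let $m^\mu$ solve (4) with drift $g_{\mu(t)}(x)$, and put
$$\Psi\mu(t)=(\mathrm{Id},a_{\mu(t)})_\#\,m^\mu(t).$$
By the uniqueness statements in Lemma 3 and (L2), the solutions of (S) are exactly the quadruples $(w_{\mu(\cdot)},c_{\mu(\cdot)},m^\mu,\mu)$ with $\Psi\mu=\mu$.

**The main inequality.** Take Lipschitz maps $a,a':\mathbb T^d\to A$, probability densities $m,m'$, and a 1-Lipschitz $\varphi$ on $\mathbb T^d\times A$. Then
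$$
\begin{aligned}
\int\varphi(x,a)\,m-\int\varphi(x,a')\,m'
&=\int\big(\varphi(x,a)-\varphi(x,a')\big)m+\int\varphi(x,a')(m-m')\\
&\le\|a-a'\|_\infty+(1+\operatorname{Lip}a')\,\mathbf d(m,m').
\end{aligned}
$$
Insert (6) and (7). For all $\mu,\mu'\in\mathcal C$ and $t,t'\in[0,T]$ we obtain
$$
\mathbf d\big(\Psi\mu(t),\Psi\mu'(t')\big)\le q\,\mathbf d\big(\mu(t),\mu'(t')\big)+C_*|t-t'|^{1/2}+C_*\Big(\int_0^t\|g_{\mu(\tau)}-g_{\mu'(\tau)}\|_\infty^2\,d\tau\Big)^{1/2}.\tag{8}
$$

**Invariance.** Put $M=C_*/(1-q)$ and
$$\mathcal K_M=\big\{\mu\in\mathcal C:\ \mathbf d(\mu(t),\mu(t'))\le M|t-t'|^{1/2}\text{ for all }t,t'\big\}.$$
This is a nonempty convex subset of the Banach space $C([0,T];\operatorname{Lip}(\mathbb T^d\times A)^*)$. It is compact by the Arzelà–Ascoli theorem. Take $\mu'=\mu$ in (8). Since $qM+C_*=M$, the map $\Psi$ sends $\mathcal K_M$ into itself.

**Continuity.** The function $(x,t,\mu)\mapsto g_{\mu(t)}(x)$ is continuous, and $\mathbb T^d\times[0,T]$ is compact. So if $\mu_n\to\mu$ in $\mathcal C$, the drifts converge uniformly. Taking $t'=t$ in (8) gives $\Psi\mu_n\to\Psi\mu$.

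By Schauder's theorem, $\Psi$ has a fixed point $\mu\in\mathcal K_M$. The estimate on $\mu$ is the definition of $\mathcal K_M$. Lemma 3 then gives the estimates on $w$ and $c$, and Lemma 4 gives those on $m$. This proves (a).

**Uniqueness.** Suppose $b$ is Lipschitz in $a$. On $\mathbb T^d\times B_R$, the function $H_p=-b(x,\alpha^*;\nu)$ is Lipschitz in $p$ by (A2), and Lipschitz in $\nu$ by (A4). With (2), this gives $\|g_\nu-g_{\nu'}\|_\infty\le C\,\mathbf d(\nu,\nu')$.

Let $\mu,\mu'\in\mathcal C$ be fixed points, and put $\delta(t)=\mathbf d(\mu(t),\mu'(t))$. Inequality (8) with $t'=t$ gives
$$(1-q)^2\,\delta(t)^2\le C\int_0^t\delta(\tau)^2\,d\tau .$$
So $\delta\equiv0$ by Gronwall's lemma. This proves (b). ∎

## 7. Two complements

### Games with memory

In [2, Section 4], the coefficients at time $t$ depend on the pair $(t,\mu)$ instead of on $\mu(t)$. Give $E=[0,T]\times\mathcal C$ the distance
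$$|t-t'|+\sup_\tau\mathbf d(\mu(\tau),\mu'(\tau)).$$
Hypotheses (H1′)–(H4′) of [2] imply (A1)–(A3) with $E$ in place of $\mathcal P$. The next result therefore contains [2, Theorems 4.3 and 4.5], without their additional hypothesis (H5) and with explicit moduli of continuity.

**Theorem 5.** *Assume (A1)–(A3) with $E$ in place of $\mathcal P$, and no smallness condition. In (S), replace the argument $\mu(t)$ of $H$, $H_p$ and $\alpha^*$ by $(t,\mu)$. Then Theorem 1(a) holds for every $\rho\ge0$, except that the bound on $\|w(t)-w(t')\|_{C^2}$ becomes $C|t-t'|^{1/3}$.*

*Proof.* Lemma 3(i)–(ii) and (7) use only that $\nu$ ranges over a metric space. They therefore hold on $E$, with $q=\lambda_0+\lambda_1\Gamma L_H$. Define $\Psi$ using $a_{(t,\mu)}$ and $g_{(t,\mu)}$. Then (8) holds with these drifts, and with its first term replaced by
$$q\Big(|t-t'|+\sup_\tau\mathbf d(\mu(\tau),\mu'(\tau))\Big).$$

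Taking $\mu'=\mu$ shows that $\Psi$ maps all of $\mathcal C$ into $\mathcal K_M$, where $M=q\sqrt T+C_*$. Continuity follows as before, so $\Psi$ has a fixed point. All estimates except the $C^2$ modulus follow from Lemmas 3(i)–(ii) and 4.

For $z=w(t)-w(t')$, Lemma 3 gives $\|z\|_{C^1}\le C|t-t'|$ and $\|z\|_{C^{2,1/2}}\le C$. Comparing $D^2z$ with difference quotients of $Dz$ of step $\varepsilon$ gives
$$\|D^2z\|_\infty\le C\big(\varepsilon^{-1}|t-t'|+\varepsilon^{1/2}\big).$$
Take $\varepsilon=|t-t'|^{2/3}$. ∎

### The threshold $q<1$ is sharp

Let $A=[0,1]$, let $\Pi$ be the projection of $\mathbb R$ onto $A$, and let $\varphi$ be 1-Lipschitz on $\mathbb T^d$. Put
$$b=0,\qquad\ell=(a-\sigma(\nu))^2,\qquad\sigma(\nu)=\Pi\Big(\int(a+\varphi(x))\,d\nu\Big).$$
Then $H=0$ and $\alpha^*=\sigma(\nu)$. So (A1)–(A4) hold with $\lambda_0=1$, $\lambda_1=0$ and $q=1$.

System (S) reduces to $m(t)=e^{t\Delta}m_0$ and $\mu(t)=m(t)\otimes\delta_{y(t)}$, where $y$ is continuous and
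$$y(t)=\Pi\Big(y(t)+\int\varphi\,m(t)\Big).$$

*Uniqueness can fail.* If $\varphi=0$, every continuous $y:[0,T]\to[0,1]$ gives a solution.

*Existence can fail.* Take $m_0=1+\cos2\pi x_1$ and $\varphi=(2\cos2\pi x_1-e^{-2\pi^2T})/(4\pi)$. Then
$$\int\varphi\,m(t)=\frac{e^{-4\pi^2t}-e^{-2\pi^2T}}{4\pi}.$$
This forces $y=1$ for $t<T/2$ and $y=0$ for $t>T/2$, so no continuous $y$ exists.

## References

1. H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.
2. F. Camilli and C. Marchi, On quasi-stationary mean field games of controls, *Appl. Math. Optim.* 87 (2023); arXiv:2204.04947.
3. F. Camilli and C. Marchi, A continuous dependence estimate for viscous Hamilton–Jacobi equations on networks with applications, arXiv:2303.04629.
4. H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990), 26–78.
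5. Z. Kobeissi, On classical solutions to the mean field game system of controls, *Comm. Partial Differential Equations* 47 (2022), 453–488.
6. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
7. M. Li, H. Liao, X. Liu and C. Mou, On the fixed-point problem in mean field games of control, arXiv:2612.10524.
8. C. Marchi, Continuous dependence estimates for the ergodic problem of Bellman equation with an application to the rate of convergence for the homogenization problem, *Calc. Var. Partial Differential Equations* 51 (2014), 539–553.
9. C. Mouzouni, On quasi-stationary mean field games models, *Appl. Math. Optim.* 81 (2020), 655–684.
10. A. Porretta and E. Priola, Global Lipschitz regularizing effects for linear and nonlinear parabolic equations, *J. Math. Pures Appl.* 100 (2013), 633–686.
11. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
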